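\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ko}{\mathcal O}
\newcommand{\kj}{\mathcal J}
\newcommand{\kg}{\mathcal G}
\newcommand{\kr}{\mathcal R}
\newcommand{\ks}{\mathcal S}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\divisor}{div}

\begin{document}

\title[T-smoothness]{T-Smoothness of Equisingular Families without Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keilen showed that on a surface $\Sigma$ with $\NS(\Sigma)\cong\Z$ the
irreducible curves in $|D|$ with singularities of types $\ks_1,\dots,\ks_r$
form a smooth family of the expected dimension, provided that
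\[
\sum_{i=1}^r\gamma_\alpha^*(\ks_i)<\alpha\cdot(D-K_\Sigma)^2,
\]
where $\alpha$ depends only on $\Sigma$, and $D-K_\Sigma$ is ample and
$D+K_\Sigma$ nef. We give a short proof, which needs neither the Serre
construction nor Bogomolov's instability theorem. The Kawamata--Viehweg theorem
supplies an auxiliary curve, and the bound results from adding up one linear
inequality over the singular points. The same inequality yields Keilen's
conditions for products of curves and for geometrically ruled surfaces. The
latter needs a correction when there is a negative section of genus at least
two, as we show by an example.
\end{abstract}

\maketitle

\section{Introduction}

An equisingular family of curves is called \emph{T-smooth} if it is smooth of
the expected dimension. Families of nodal plane curves always have this
property, by Severi \cite{Sev21}. With worse singularities, or on other
surfaces, it can fail, and one asks how many singularities a curve may acquire
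before it does.

Chiantini and Sernesi \cite{CS97} gave an answer for nodal curves on surfaces
of general type, and Greuel, Lossen and Shustin \cite{GLS97} extended their
method to arbitrary singularities. Both papers attach a rank two vector bundle
to a curve at which T-smoothness fails. Bogomolov's theorem destabilises the
bundle and so produces a curve $\Delta$ of low degree through many of the
singular points. In the plane a better bound, in terms of the
$\gamma$-invariant, was obtained in \cite{GLS00} from the Castelnuovo function.
Keilen \cite{Kei03} joined the two methods and carried this bound over to other
surfaces. We know of no other proof of his theorems. For a survey of the
subject see \cite{GLS06}.

The proof in \cite{Kei03} uses Kawamata--Viehweg vanishing,
Grothendieck--Serre duality, the Serre construction with its criterion for
local freeness, and Bogomolov's theorem. A separate chain of estimates then
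follows for each class of surfaces. We simplify both parts.

First, we do without the bundle. If T-smoothness fails, a non-zero linear form
on the singularity scheme vanishes on $H^0(\Sigma,D)$. Its annihilator is a
complete intersection. After blowing up this ideal we read $\Delta$ off a
Zariski decomposition, and the linear form shows that $\Delta$ contains the
whole complete intersection. The vanishing theorem, now for $\Q$-divisors, is
the only deep result left in the argument.

Secondly, we bound $\gamma_\alpha^*$ from below by an expression which is
\emph{linear} in the local data. It can simply be summed over the singular
points, on any surface (Lemma~\ref{lem:estimate}), and the main theorem follows
by one substitution. This replaces the quadratic inequalities and the repeated
use of the Cauchy inequality in \cite{Kei03}.

The idea of trading unstable bundles for Zariski decomposition and vanishing is
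Sakai's \cite{Sak90}, and Step~3 in the proof of Lemma~\ref{lem:curve} is his
argument, written out in full. The two methods are compared in
\cite{Fer95,DiC13}. Enokizono \cite{Eno20} applies Sakai's method to arbitrary
zero-dimensional schemes and obtains a curve \emph{meeting} the scheme, whereas
the $\gamma$-invariant calls for a curve \emph{containing} a complete
intersection. The statement of Lemma~\ref{lem:curve} is, for nef $D-K_\Sigma$,
essentially that of \cite{BS91} and \cite[Lemma~3.1]{Kei03}, where it is proved
with bundles. Our contribution is the use of the linear form to obtain the
containment, and the linear estimate.

The rest of this section fixes notation and lists the facts we quote. The
theorems are stated in Section~\ref{sec:results} and proved in
Section~\ref{sec:proofs}.

\subsection{Notation and Standard Facts}
Surfaces are smooth and projective over $\C$. A curve is a non-zero effective
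divisor, and irreducible curves are reduced. Numerical equivalence is written
$\equiv$. We fix a surface $\Sigma$ and a divisor $D$ on it, and we put
\[
M=D-K_\Sigma.
\]
The following facts hold on every surface $Y$.
\begin{enumerate}
\item[(B)] A divisor $B$ with $B^2>0$ and $B.H>0$ for some nef $\Q$-divisor $H$
is big, by Riemann--Roch. A big divisor has positive intersection with every
nef class $H\not\equiv0$, and it stays big when pushed forward by a birational
morphism.
\item[(Z)] \emph{Zariski decomposition} \cite[2.3.E]{Laz04}. A big divisor is a
sum $P+N$ of $\Q$-divisors, where $P$ is nef and big, $N\geq0$, and
$P.\Gamma=0$ for every component $\Gamma$ of $N$.
\item[(V)] \emph{Kawamata--Viehweg vanishing.} If $P$ is a nef and big
$\Q$-divisor, then $H^1(Y,K_Y+\lceil P\rceil)=0$. On a surface no normal
crossing hypothesis is needed (cf.\ \cite[\S6]{Laz97} or \cite{Fer95}).
\end{enumerate}

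\subsection{Invariants of Singularity Types}
Let $f\in R=\C\{x,y\}$ define a reduced curve singularity, and write
$i(f,g)=\dim_\C R/\langle f,g\rangle$. If we are interested in the analytical
type $\ks$ of $f$, then $I^*(f)$ stands for the Tjurina ideal
$\langle f,f_x,f_y\rangle$. For the topological type it stands for the
equisingularity ideal of \cite{Wah74}, which contains the Tjurina ideal. The
next lemma is due to Shustin \cite[Lemma~4.1]{Shu97}.

\begin{lemma}\label{lem:local}
If $I^*(f)\subseteq I\subsetneq R$ and $g\in I$, then $i(f,g)>\dim_\C R/I$.
\end{lemma}

\begin{proof}
Otherwise $I=\langle f,g\rangle$, so that $f_x,f_y\in\langle f,g\rangle$. Let
$h(t)$ be the restriction of $f$ to a parametrised branch of $g=0$. Then
$h\neq0$ and $h(0)=0$, and by the chain rule $h$ divides $h'$. But $h'$ has
smaller order than $h$.
\end{proof}

Let $I$ run through the complete intersection ideals with
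$I^*(f)\subseteq I\subsetneq R$, let $g$ run through $I$, and put
$n=\dim_\C R/I$. For rational $0\leq\alpha\leq1$ one defines
\begin{equation}\label{eq:gamma}
\gamma_\alpha^*(\ks)=\max\frac{(n+\alpha\varepsilon)^2}{\varepsilon},
\qquad\text{where }\ \varepsilon=\min\{n,\,i(f,g)-n\}\geq1,
\end{equation}
and $\tau_{ci}^*(\ks)=\max n$. The maxima also extend over the representatives
$f$ of $\ks$.\footnote{This is the definition of \cite[Section~1]{KL04}. In the
arXiv version of \cite{Kei03} the numerator
$(\alpha\cdot i(f,g)+(1-\alpha)\cdot n)^2$ is misprinted with a minus sign. The
proofs and the tabulated values there use the plus sign.} Taking $g=f$ we see
\begin{equation}\label{eq:tau}
(1+\alpha)^2\cdot\tau_{ci}^*(\ks)\leq\gamma_\alpha^*(\ks).
\end{equation}
For instance $\gamma_\alpha^*(A_k)=(k+\alpha)^2$. Further values can be found
in \cite{KL04}.

\subsection{Singularity Schemes and Equisingular Families}
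For topological or analytical types $\ks_1,\dots,\ks_r$ let
$V=V_{|D|}^{irr}(\ks_1,\dots,\ks_r)$ be the space of irreducible curves in
$|D|$ whose singularities are exactly $r$ points of these types. For $C\in V$
the ideals $I^*(f)$ at the singular points define a zero-dimensional scheme
$X^*(C)\subset\Sigma$. The family is \emph{T-smooth at $C$} if it is smooth of
dimension $\dim|D|-\deg X^*(C)$ there. An empty family counts as T-smooth.

Near $C$, the family $V$ is the preimage of the equisingular (respectively
equianalytical) strata in the semiuniversal deformations of the singular
points. The product of these strata is smooth, with normal space
$H^0(\ko_{X^*(C)})$. Hence $V$ is T-smooth at $C$ if and only if the
restriction map
\begin{equation}\label{eq:restriction}
H^0(\Sigma,D)\longrightarrow H^0\big(\ko_{X^*(C)}(D)\big)
\end{equation}
is surjective (cf.\ \cite{Wah74,GK89,GL96}). For ample $M$ this is the familiar
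condition $H^1(\Sigma,\kj_{X^*(C)}(D))=0$.

\section{The Main Results}\label{sec:results}

Throughout, $\ks_1,\dots,\ks_r$ are topological or analytical singularity types
and $V=V_{|D|}^{irr}(\ks_1,\dots,\ks_r)$.

\subsection{Surfaces with Picard Number One}
The main theorem is the following one, \cite[Theorem~2.1]{Kei03}.

\begin{theorem}\label{thm:one}
Assume that $\NS(\Sigma)$ is generated by an ample class $L$, and that
$K_\Sigma\equiv\kappa L$ and $D\equiv dL$ with $d\geq\max\{\kappa+1,-\kappa\}$.
Put $\alpha=1/\max\{1,1+\kappa\}$. Then $V$ is T-smooth if
\begin{equation}\label{eq:one}
\sum_{i=1}^r\gamma_\alpha^*(\ks_i)<\alpha\cdot(D-K_\Sigma)^2.
\end{equation}
\end{theorem}

For plane curves of degree $d\geq3$ the condition reads
$\sum\gamma_1^*(\ks_i)<(d+3)^2$. Here, as in \cite{Kei03}, the proof also allows
equality if $\gamma_1^*(\ks_i)>4\tau_{ci}^*(\ks_i)$ for some $i$. The theorem
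applies as well to very general projective K3 surfaces, with $\alpha=1$, and to
very general surfaces of degree $m\geq4$ in $\PP^3$, with $\alpha=1/(m-3)$.

A remark in \cite{Kei03} asserts that equality in \eqref{eq:one} is also
permitted when $\kappa>0$. The construction of \cite{CS97}, in degree four,
shows that it is not.

\begin{example}
A general projection to $\PP^3$ of a smooth intersection of two quadrics in
$\PP^4$ is a quartic with a double conic. On a very general quintic $\Sigma$ it
cuts out an irreducible curve with ten nodes. These lie on the conic, so they
impose at most nine conditions on quartics, and \eqref{eq:restriction} is not
surjective. Both sides of \eqref{eq:one} equal $45/2$.
\end{example}

\subsection{Products of Curves}
Let $\Sigma=C_1\times C_2$ with smooth curves of genera $g_1\geq g_2$. We write
$C_1$ and $C_2$ also for the fibres of the two projections.

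\begin{theorem}\label{thm:product}
Assume that $\NS(\Sigma)=\Z C_1\oplus\Z C_2$ and $D\equiv aC_1+bC_2$, where
$a\geq\max\{2-2g_2,2g_2-1\}$ and $b\geq\max\{2-2g_1,2g_1-1\}$. Put
$A=\frac{a-2g_2+2}{b-2g_1+2}$ and
\[
\gamma=\begin{cases}
\frac14 &\text{if } g_1\leq1,\\[2pt]
\min\big\{\frac1{4g_1},\frac1{4(g_1-1)A}\big\} &\text{if } g_2\leq1<g_1,\\[2pt]
\min\big\{\frac1{4(g_1+g_2-1)},\frac1{4(g_1-1)A},\frac A{4(g_2-1)}\big\}
&\text{if } g_2\geq2.
\end{cases}
\]
Then $V$ is T-smooth if
$\sum_{i=1}^r\gamma_0^*(\ks_i)<\gamma\cdot(D-K_\Sigma)^2$.
\end{theorem}

\subsection{Geometrically Ruled Surfaces}
Let $\Sigma$ be geometrically ruled over a curve of genus $g$, with fibre $F$
and a section $C_0$ of minimal self-intersection $-e$.

\begin{theorem}\label{thm:ruled}
Assume that $D\equiv aC_0+bF$ with $a>2$ and $b>|2g-2|+\frac{ae}2$. If
$g\leq1$, put $\gamma=\frac14$. If $g\geq2$, put
\[
w=b+2-2g-\max\Big\{\frac{ae}2,\,ae\Big\},\qquad
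\gamma=\min\Big\{\frac1{4g},\,\frac{w^2}{(2g-2)\cdot(D-K_\Sigma)^2}\Big\},
\]
and assume that $w>0$. Then $V$ is T-smooth if
$\sum_{i=1}^r\gamma_0^*(\ks_i)<\gamma\cdot(D-K_\Sigma)^2$.
\end{theorem}

The statement in \cite{Kei03} amounts to taking $w=b+2-2g-\frac{ae}2$ in all
cases. It thus coincides with ours if $g\leq1$ or $e\leq0$. Its proof uses that
$C_0+\frac e2F$ is nef, which requires $e\leq0$. For $g\geq2$ and $e>0$ the
statement itself has to be changed.

\begin{example}
Let $T$ be a curve of genus $4$, let $o\in T$ be a point with $h^0(T,4o)=1$,
and let $\mathfrak d$ be a divisor of degree $12$ on $T$. On
$\Sigma=\PP(\ko_T\oplus\ko_T(-\mathfrak d))$ take
$D=3C_0+(3\mathfrak d+4o)F$. If $\xi$ is a fibre coordinate vanishing on $C_0$,
the sections of $D$ are the sums $\sum_{j=0}^3s_j\xi^j$ with
$s_j\in H^0(T,4o+j\mathfrak d)$. Asking $s_1$ to vanish twice at $o$ defines a
subsystem of codimension two. It is not composed with a pencil, and its only
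base point is the point of $C_0$ over $o$. There its general member has
principal part $c_0t^4+c_1t^2\xi+c_2\xi^2$ with general $c_j$, where $t$ is a
coordinate at $o$. By Bertini's theorems this member lies in
$V_{|D|}^{irr}(A_3)$. The expected codimension is three, so the family is not
T-smooth. Yet $\gamma_0^*(A_3)=9$, while the bound of \cite{Kei03} is
$\frac1{16}(D-K_\Sigma)^2=10$.
\end{example}

\section{The Proofs}\label{sec:proofs}

The first lemma constructs the auxiliary curve. The second turns it into a
lower bound for $\sum\gamma_\alpha^*(\ks_i)$.

\begin{lemma}\label{lem:curve}
Let $M$ be big, and let $X\subset\Sigma$ be a zero-dimensional scheme for which
$H^0(\Sigma,D)\to H^0(\ko_X(D))$ is not surjective. Assume that every local
complete intersection in $X$ has degree less than $\frac14M^2$. Then there are
a non-empty local complete intersection $X_0\subseteq X$ and a curve
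$\Delta\supset X_0$ such that $M-2\Delta$ is big and
$(M-\Delta).\Delta\leq\deg X_0$.
\end{lemma}

\begin{proof}
\emph{Step 1: The scheme $X_0$.} Trivialise $\ko_\Sigma(D)$ near $X$, and
choose a linear form $\varphi\neq0$ on $H^0(\ko_X)$ which vanishes on the image
of $H^0(\Sigma,D)$. We regard it as a form on
$\kr=\bigoplus_{z\in X}\ko_{\Sigma,z}$. The ideal
\[
I=\bigoplus_zI_z=\{g\in\kr\mid\varphi(g\kr)=0\}
\]
defines a non-empty subscheme $X_0\subseteq X$. Put $n=\deg X_0$. For
$z\in X_0$ the form $\varphi$ kills no non-zero ideal of $\ko_{\Sigma,z}/I_z$.
It is therefore injective on the socle, which thus has dimension one. The
dimension of the socle is the last Betti number in a minimal free resolution
over $\ko_{\Sigma,z}$. So the Betti numbers are $1,2,1$, and
$I_z=\langle h_1,h_2\rangle$ is a complete intersection (an observation of
Serre, cf.\ \cite[Corollary~21.20]{Eis95}).

\emph{Step 2: Blowing up.} Let $\sigma:Y\to\Sigma$ be a sequence of point
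blow-ups over $X_0$ such that $\kj_{X_0}\ko_Y=\ko_Y(-E)$ is invertible. Near
$\sigma^{-1}(z)$ the effective divisors $\sigma^*\divisor(h_j)-E$, $j=1,2$, are
disjoint. By the projection formula the part of $E$ over $z$ therefore has
self-intersection $-i(h_1,h_2)$, and so $E^2=-n$. Disjointness also makes the
Koszul complex
\[
0\longrightarrow\omega_Y\longrightarrow\omega_Y(-E)^{\oplus2}
\xrightarrow{(h_1,h_2)}\omega_Y(-2E)\longrightarrow0
\]
exact near $\sigma^{-1}(z)$. Since $\sigma_*\omega_Y=\omega_\Sigma$ and
$R^1\sigma_*\omega_Y=0$, we obtain Skoda's inclusion (cf.\ \cite{EL99})
\begin{equation}\label{eq:skoda}
\sigma_*\omega_Y(-2E)\subseteq\kj_{X_0}\cdot\omega_\Sigma.
\end{equation}

\emph{Step 3: The divisor $\Delta$.} Put $B=\sigma^*M-2E$. Then $B^2=M^2-4n>0$
and $B.\sigma^*H>0$ for ample $H$, so $B$ is big. Write $B=P+N$ as in (Z).
Among the integral divisors $Z$ with
\[
0\leq Z\leq N\qquad\text{and}\qquad H^1(Y,K_Y+B-Z)=0
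\]
choose a minimal one. This is possible, since $\lfloor N\rfloor$ qualifies by
(V). For a component $\Gamma$ of $Z$ we have the exact sequence
\[
0=H^1(Y,K_Y+B-Z)\to H^1(Y,K_Y+B-Z+\Gamma)\to H^1\big(\Gamma,\omega_\Gamma(B-Z)\big).
\]
The middle group is non-zero by minimality. Hence so is the last one, which
forces $(B-Z).\Gamma\leq0$. It follows that
\[
(B-2Z)^2=B^2-4(B-Z).Z\geq M^2-4n>0.
\]
As $(B-2Z).P=P^2>0$, the divisor $B-2Z$ is big. Put $\Delta=\sigma_*Z$. Then
$M-2\Delta=\sigma_*(B-2Z)$ is big as well. Blowing down does not decrease
self-intersections, so $(M-2\Delta)^2\geq M^2-4n$, that is,
$(M-\Delta).\Delta\leq n$.

\emph{Step 4: $\Delta$ contains $X_0$.} Consider
$\kg=\sigma_*\ko_Y(K_Y+B-Z)\subseteq\ko_\Sigma(D)$. This sheaf lies in
$\ko_\Sigma(D-\Delta)$, with equality away from $X_0$. By \eqref{eq:skoda} it
also lies in $\kj_{X_0}(D)$. The Leray spectral sequence gives
$H^1(\Sigma,\kg)=0$, so $H^0(\Sigma,D-\Delta)$ maps onto
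$H^0(\ko_\Sigma(D-\Delta)/\kg)$. If $g\in\kr$ is an equation of $\Delta$, every
element of $g\kr$ is thus the sum of a global section of $\ko_\Sigma(D)$ and an
element of $I$. The form $\varphi$ kills both, whence $g\in I$. So
$X_0\subset\Delta$, and in particular $\Delta\neq0$.
\end{proof}

\begin{lemma}\label{lem:estimate}
Assume that $M$ is big, that $-(D+K_\Sigma)$ is not big, and that
$4\sum_i\tau_{ci}^*(\ks_i)<M^2$. If $V$ is not T-smooth, there is a curve
$\Delta$ such that $M-2\Delta$ is big, $(M-2\Delta)^2>0$, and the numbers
\[
p=(M-\Delta).\Delta\qquad\text{and}\qquad q=(K_\Sigma+\Delta).\Delta
\]
satisfy $q>0$ and
\begin{equation}\label{eq:linear}
\sum_{i=1}^r\gamma_\alpha^*(\ks_i)\geq2\lambda p-\lambda(\lambda-2\alpha)\,q
\qquad\text{for all }\lambda\geq2\alpha.
\end{equation}
\end{lemma}

\begin{proof}
Choose $C\in V$ for which \eqref{eq:restriction} is not surjective, and apply
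Lemma~\ref{lem:curve} to $X^*(C)$. Then $p\leq\deg X_0$, so
$(M-2\Delta)^2=M^2-4p>0$. The irreducible curve $C$ is not a component of
$\Delta$, for otherwise $-(D+K_\Sigma)\equiv(M-2\Delta)+2(\Delta-C)$ would be
big. For $z\in X_0$ let $n_z$ be the degree of $X_0$ and $i_z$ the intersection
multiplicity of $C$ and $\Delta$ at $z$. We have $i_z>n_z$ by
Lemma~\ref{lem:local}, and $\sum_zi_z\leq C.\Delta=p+q$. Thus
\begin{equation}\label{eq:sums}
\sum_zn_z\geq p\qquad\text{and}\qquad0<\sum_z(i_z-n_z)\leq q.
\end{equation}
Put $\varepsilon_z=\min\{n_z,i_z-n_z\}$, and let $\ks_z$ be the type of $C$ at
$z$. By \eqref{eq:gamma}, and since
$(n_z+\alpha\varepsilon_z-\lambda\varepsilon_z)^2\geq0$,
\[
\gamma_\alpha^*(\ks_z)
\geq2\lambda(n_z+\alpha\varepsilon_z)-\lambda^2\varepsilon_z
\geq2\lambda n_z-\lambda(\lambda-2\alpha)(i_z-n_z).
\]
Summing over $z$ and using \eqref{eq:sums} gives \eqref{eq:linear}.
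\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Suppose that $V$ is not T-smooth. The divisor $M$ is ample and $D+K_\Sigma$ is
nef. Since $4\alpha\leq(1+\alpha)^2$, we get
$4\sum\tau_{ci}^*(\ks_i)<M^2$ from \eqref{eq:tau} and \eqref{eq:one}. So
Lemma~\ref{lem:estimate} provides a curve $\Delta\equiv\delta L$. We have
$M\equiv s\Delta$ with $s>2$, and $p=(s-1)\Delta^2$. From $\delta\geq1$ we get
$\alpha q=\alpha(1+\kappa/\delta)\Delta^2\leq\Delta^2$. With $\lambda=\alpha s$,
inequality \eqref{eq:linear} now yields
\[
\sum_{i=1}^r\gamma_\alpha^*(\ks_i)
\geq2\alpha s(s-1)\Delta^2-\alpha s(s-2)\Delta^2
=\alpha s^2\Delta^2=\alpha M^2,
\]
which contradicts \eqref{eq:one}.
\end{proof}

In the plane $q<\Delta^2$, so the last inequality is strict. This proves the
remark on equality made after Theorem~\ref{thm:one}.

\begin{proof}[Proof of Theorems \ref{thm:product} and \ref{thm:ruled}]
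On a ruled surface put $C_1=C_0+\frac e2F$, $C_2=F$, $g_1=g$ and $g_2=0$. In
both situations $C_1^2=C_2^2=0$, $C_1.C_2=1$, the class $C_2$ is nef, and
\[
K_\Sigma\equiv(2g_2-2)C_1+(2g_1-2)C_2,\qquad M\equiv uC_1+vC_2
\quad\text{with }u,v>0.
\]
On a product put $w=v$, and note that $A=u/v$. In either situation
$\gamma M^2\leq w^2/(2g_1-2)$ if $g_1\geq2$.

Suppose that $V$ is not T-smooth. Lemma~\ref{lem:estimate} applies, because $M$
is big by (B), $(D+K_\Sigma).C_2\geq0$, and $\gamma\leq\frac14$. Write
$\Delta\equiv xC_1+yC_2$. Since $M-2\Delta$ is big with positive square, we
have $2x<u$ and $2y<v$. Moreover,
\[
p=uy+vx-2xy,\qquad q=2xy+(2g_1-2)x+(2g_2-2)y>0.
\]
The coefficient $x$ is a non-negative integer, and on a product so is $y$. On a
ruled surface $y\geq-\frac x2\max\{e,0\}$ by \cite[V.2.20, V.2.21]{Har77}. It
suffices to show that $p>0$ and $p^2/q\geq\gamma M^2$, for then
\eqref{eq:linear} with $\alpha=0$ and $\lambda=p/q$ contradicts the hypothesis.

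\emph{Case 1: $g_1\leq1$, or $x,y\geq1$.} If $g_1\leq1$, then $q>0$ forces
$x,y>0$, and $q\leq2xy$. Otherwise $q\leq2xy\cdot(g_1+\max\{g_2-1,0\})$. In
both cases $2\gamma q\leq xy$. As $p\geq\frac12(uy+vx)>0$, we get
$p^2\geq uvxy\geq\gamma M^2q$.

\emph{Case 2: $g_1\geq2$ and $x=0$.} Here $y\geq1$, and $q>0$ forces
$g_2\geq2$. So $p=uy>0$ and $p^2/q\geq u^2/(2g_2-2)\geq\gamma M^2$.

\emph{Case 3: $g_1\geq2$, $x\geq1$ and $y<1$.} Either $\Sigma$ is a product and
$y=0$, or it is ruled, $g_2=0$ and $0<u-2x\leq a$. In both cases
\[
p=vx+y(u-2x)\geq wx>0
\]
and
\[
q=(2g_1-2)x+2y(x-1)\leq(2g_1-2)(2x-1)\leq(2g_1-2)x^2.
\]
Hence $p^2/q\geq w^2/(2g_1-2)\geq\gamma M^2$.
\end{proof}

\begin{thebibliography}{Wah74}

\bibitem[BeS91]{BS91}
Mauro Beltrametti and Andrew Sommese, \emph{Zero cycles and $k$th order
embeddings of smooth projective surfaces}, Problems in the theory of surfaces
and their classification, Sympos.\ Math.\ XXXII, Academic Press, 1991, 33--48.

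\bibitem[ChS97]{CS97}
Luca Chiantini and Edoardo Sernesi, \emph{Nodal curves on surfaces of general
type}, Math.\ Ann.\ \textbf{307} (1997), 41--56.

\bibitem[DiC13]{DiC13}
Gabriele Di Cerbo, \emph{A cohomological interpretation of Bogomolov's
instability}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{141} (2013); arXiv:1112.1445.

\bibitem[EiL99]{EL99}
Lawrence Ein and Robert Lazarsfeld, \emph{A geometric effective
Nullstellensatz}, Invent.\ Math.\ \textbf{137} (1999), 427--448.

\bibitem[Eis95]{Eis95}
David Eisenbud, \emph{Commutative algebra with a view toward algebraic
geometry}, Springer, 1995.

\bibitem[Eno20]{Eno20}
Makoto Enokizono, \emph{An integral version of Zariski decompositions on normal
surfaces}, arXiv:2007.06519.

\bibitem[Fer95]{Fer95}
Guillermo Fern\'andez del Busto, \emph{Bogomolov instability and
Kawamata--Viehweg vanishing}, J.\ Algebraic Geom.\ \textbf{4} (1995);
arXiv:alg-geom/9306006.

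\bibitem[GLS97]{GLS97}
Gert-Martin Greuel, Christoph Lossen, and Eugenii Shustin, \emph{New
asymptotics in the geometry of equisingular families of curves}, Internat.\
Math.\ Res.\ Notices \textbf{13} (1997), 595--611.

\bibitem[GLS00]{GLS00}
Gert-Martin Greuel, Christoph Lossen, and Eugenii Shustin, \emph{Castelnuovo
function, zero-dimensional schemes, and singular plane curves}, J.\ Algebraic
Geom.\ \textbf{9} (2000), 663--710.

\bibitem[GLS06]{GLS06}
Gert-Martin Greuel, Christoph Lossen, and Eugenii Shustin, \emph{Equisingular
families of projective curves}, arXiv:math/0612310.

\bibitem[GrK89]{GK89}
Gert-Martin Greuel and Ulrich Karras, \emph{Families of varieties with
prescribed singularities}, Compositio Math.\ \textbf{69} (1989), 83--110.

\bibitem[GrL96]{GL96}
Gert-Martin Greuel and Christoph Lossen, \emph{Equianalytic and equisingular
families of curves on surfaces}, Manuscripta Math.\ \textbf{91} (1996),
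323--342.

\bibitem[Har77]{Har77}
Robin Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem[Kei03]{Kei03}
Thomas Keilen, \emph{Smoothness of equisingular families of curves},
arXiv:math/0308247. Our references are to the version dated August 2003.

\bibitem[KeL04]{KL04}
Thomas Keilen and Christoph Lossen, \emph{A new invariant for plane curve
singularities}, arXiv:math/0409404.

\bibitem[Laz97]{Laz97}
Robert Lazarsfeld, \emph{Lectures on linear series}, Complex Algebraic
Geometry, IAS/Park City Math.\ Ser.\ 3, Amer.\ Math.\ Soc., 1997, 161--219.

\bibitem[Laz04]{Laz04}
Robert Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Sak90]{Sak90}
Fumio Sakai, \emph{Reider--Serrano's method on normal surfaces}, Algebraic
Geometry (L'Aquila, 1988), Lecture Notes in Math.\ 1417, Springer, 1990,
301--319.

\bibitem[Sev21]{Sev21}
Francesco Severi, \emph{Vorlesungen \"uber algebraische Geometrie}, Teubner,
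1921.

\bibitem[Shu97]{Shu97}
Eugenii Shustin, \emph{Smoothness of equisingular families of plane algebraic
curves}, Internat.\ Math.\ Res.\ Notices \textbf{2} (1997), 67--82.

\bibitem[Wah74]{Wah74}
Jonathan Wahl, \emph{Equisingular deformations of plane algebroid curves},
Trans.\ Amer.\ Math.\ Soc.\ \textbf{193} (1974), 143--170.

\end{thebibliography}

\end{document}
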